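\documentclass[a4paper,preprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Optimal Sampling beyond the Well-Tempered Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the highest efficiency that can be reached by biasing the energy and
exchanging replicas. For Metropolis or overdamped Langevin dynamics we prove that
parallel tempering in the well-tempered ensemble (PT-WTE) never does better, at equal
cost, than independent walkers in one explicit ensemble, and that it does strictly worse
whenever its exchanges matter. This holds for every system and every observable, and also
for non-reversible and infinitely fast exchanges. For lattice models we then obtain an
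exact formula for the smallest attainable variance and an iteration that reaches it.
In a G\={o}-like model with $N$ contacts the optimal ensemble needs $O(N^2)$ steps.
PT-WTE with any temperatures and bias factors, multicanonical sampling and the
round-trip-optimized ensemble all need at least of order $N^3$.
\end{abstract}
\maketitle

When a system has several long-lived states, the error of a simulation is set by the few
transitions that take place between them. The remedies that demand the least insight into
the system act on the potential energy $U$ alone. Multicanonical sampling \cite{muca},
simulated tempering \cite{st} and parallel tempering (PT) \cite{pt} are of this kind. They
can be tuned and combined in many ways, and one would like to know which way is best.

Bonomi and Parrinello \cite{wte} proposed a widely used combination. In their well-tempered
ensemble (WTE) the canonical energy distribution $P(U)\propto g(U)e^{-\beta U}$, where $g$ is
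the density of states, is replaced by $P(U)^{1/\gamma}$ with $\gamma\ge1$. Their main result is
that exchanges between such ensembles (PT-WTE) are governed by
\begin{equation}
\Delta_{i,j}=\gamma^{-1}(\beta_i-\beta_j)(U_i-U_j),
\label{delta}
\end{equation}
which is $\gamma$ times smaller than in PT. However, the energy also relaxes more slowly as
$\gamma$ grows, so that Eq.~(\ref{delta}) does not determine the statistical error.
Here we minimize that error directly. We first show that PT-WTE is improved by merging its
replicas into a single ensemble. We then find the best ensemble of all, which we call the
optimally tempered ensemble (OTE). Neither Gaussian energy distributions nor a separation of
time scales is assumed.

Tempering has been refined in several directions since Ref.~\cite{wte}. Exchanges can be made
infinitely fast \cite{ins} or non-reversible \cite{nrpt,rr,nishikawa}, and general lower bounds
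on the spectral gap of PT are available \cite{rudzis}. The sharp efficiency formulas of
Refs.~\cite{nrpt,rr} assume that the energy equilibrates between exchanges.
Mixtures of ensembles are an established tool \cite{madras,gao,isst,opes}, and reversible
simulated tempering is known to gain from summing over the temperature \cite{madras,isst}.
PT has been compared with simulated tempering through spectral gaps \cite{zheng}, acceptance
ratios \cite{park} and two-state kinetics \cite{rosta}.
The best choice of ensemble is left open in Ref.~\cite{opes}. The optimized ensembles of
Refs.~\cite{trebst,nadler,lindahl} rest on an effective diffusion along the biased variable.
Closest in aim is the work of Chak \emph{et al.} \cite{chak}, who minimize the true variance of one
Langevin walker, explicitly in one dimension and numerically otherwise.
To our knowledge no optimum has been established that covers interacting replicas and the full
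many-body dynamics.

We start from one walker that samples a distribution $q(x)>0$ of configurations $x$.
In Monte Carlo (MC) the configurations form a finite set. Moves are attempted at unit rate in
continuous time, with a symmetric and irreducible proposal $K(x,y)$, and are accepted with the
Metropolis rule. In the Langevin case $x$ lies in a periodic box, $q$ is smooth and
$dx=\nabla\ln q\,dt+\sqrt2\,dB_t$. If $L_q$ is the generator, the Dirichlet form
$\E_q(h)=-\av{hL_qh}_q$ is respectively
\begin{equation}
\E_q(h)=\frac12\sum_{x,y}K(x,y)\min\{q(x),q(y)\}\,[h(x)-h(y)]^2,
\qquad
\E_q(h)=\int dx\,q\,|\nabla h|^2 .
\label{form}
\end{equation}
In both cases $\E_q$ is increasing, concave and homogeneous of degree one in $q$.
We call $q$ an energy ensemble if it depends on $x$ only through $U$. Its energy histogram is
then $w=gq$.

Let $\theta$ be the quantity to be computed. If the statistical weight of every configuration is
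multiplied by $e^{\lambda h(x)}$, then $\theta$ changes to first order by $\lambda\rho(h)$, where
$\rho(h)=\sum_x\rho(x)h(x)$ (an integral in the Langevin case) and $\rho(1)=0$. We assume $\rho\ne0$.
For a canonical average $\av{O}_\beta$ one has $\rho(h)=\av{Oh}_\beta-\av{O}_\beta\av{h}_\beta$. For the free-energy
difference $\ln(Z_B/Z_A)$ between two states one has $\rho(h)=\av{h}_B-\av{h}_A$.
After a long time $t$ the error of an estimate made with $n$ walkers is normal, with variance
$v/(nt)$. Thus $v$ is the total cost of a given accuracy, and we take it as the figure of merit.

For one walker, the error of the usual reweighted estimate is to leading order the time average
of $\rho/q$. Let $h_q$ solve $-L_qh_q=\rho/q$. The central limit theorem for Markov processes
\cite{kv} gives $v=2\rho(h_q)=2\E_q(h_q)$. Since $\rho(h)$ is the scalar product of $h$ and $h_q$
defined by $\E_q$, the Cauchy--Schwarz inequality yields the standard variational form
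\begin{equation}
v(q)=\max_h\frac{2\rho(h)^2}{\E_q(h)},
\label{single}
\end{equation}
where $h$ runs over non-constant functions and the maximum is reached at $h=h_q$.

We now turn to $n$ replicas. It is convenient to let exchanges permute the temperatures and leave
the configurations in place. The state is then $z=(x_1,\dots,x_n,\sigma)$, where $\sigma$ takes finitely
many values and holds the assignment of temperatures and any auxiliary variables.
We call \emph{tempering scheme} any irreducible Markov process with these three properties.
(i) Its stationary distribution $\Pi(z)>0$ depends on the $x_i$ only through their energies.
(ii) Each walker follows the dynamics above in its conditional distribution $q_i$ given all the
other variables.
(iii) The variable $\sigma$ is updated, at arbitrary finite rates, by a rule that preserves $\Pi$
and need not obey detailed balance.
This covers PT and PT-WTE with converged bias, for any temperatures and any $\gamma_i$. It also covers
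simulated tempering, the non-reversible versions of these methods, and infinite swapping, for
which $\Pi$ is symmetrized and $\sigma$ is absent. We count the exchanges as free of cost.

An estimator is a smooth function of time averages. Its error is therefore, to leading order, the
time average of a function $F(z)$ with $\av{F}=0$, where brackets now refer to $\Pi$.
We consider reweighting estimators, defined as those that converge to the correspondingly
perturbed $\theta$ when $\Pi$ is multiplied by $e^{\lambda H}$, with $H=\sum_ih(x_i)$ and $h$ arbitrary.
Reweighting the data of one temperature has this property, and so do the multiple-histogram
methods \cite{wham}. Differentiating at $\lambda=0$ gives
\begin{equation}
\av{FH}=\rho(h).
\label{resp}
\end{equation}

Write the generator as $\Lg=\Lg_0+\X$, where $\Lg_0$ moves the walkers and $\X$ updates $\sigma$.
The symmetric form $\D(G,G')=-\frac12\av{G\Lg G'+G'\Lg G}$ satisfies $\D(G,G)\ge0$, with equality only
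for constant $G$. If $G$ solves $-\Lg G=F$, the variance of the scheme is
$v=2n\av{FG}=2n\D(G,G)$.
The key observation is that $\X$ does not act on a function $H$ of the configurations alone. Hence
$\X H=0$, and also $\av{H\X G}=\av{\X(HG)}=0$ because $\X$ preserves $\Pi$. As $\Lg_0$ is self-adjoint,
\begin{equation}
-\av{H\Lg G}=-\av{G\Lg H}=\D(G,H)\qquad\text{for every }G.
\label{key}
\end{equation}
On such functions the scheme behaves as a reversible one, whatever the exchange rule.
Moreover, conditioning on all variables but $x_i$ and using concavity,
\begin{equation}
\D(H,H)=\sum_i\av{\E_{q_i}(h)}\le n\,\E_{\bar q}(h),
\qquad
\bar q=\frac1n\sum_i\av{q_i}.
\label{jensen}
\end{equation}
We call $\bar q$ the pooled ensemble. It is the distribution of a walker picked at random, and by (i)
it is an energy ensemble. Equations (\ref{resp})--(\ref{jensen}) give
\[
\rho(h)^2=\D(G,H)^2\le\D(G,G)\,\D(H,H)\le\tfrac12\,v\,\E_{\bar q}(h).
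\]
Comparing with Eq.~(\ref{single}) we obtain our first result: \emph{for every tempering scheme, every
$\theta$ and every reweighting estimator,}
\begin{equation}
v(\bar q)\le v .
\label{pool}
\end{equation}
Equality requires $G$ to be a multiple of $\sum_ih_{\bar q}(x_i)$ plus a constant. In that case $\X G=0$,
so $G$ and $v$ do not change when $\X$ is multiplied by a positive number.
\emph{The inequality is therefore strict whenever $v$ depends on the exchange frequency.}

For PT-WTE the pooled ensemble is explicit,
\begin{equation}
\bar q(x)=\frac{1}{n\,g(U(x))}\sum_{i=1}^n\frac{P_i(U(x))^{1/\gamma_i}}{\mathcal{Z}_i},
\label{qbar}
\end{equation}
where $P_i$ is the canonical energy distribution at $\beta_i$ and $\mathcal{Z}_i$ normalizes $P_i^{1/\gamma_i}$.
It involves only $g(U)$, which a converged WTE bias already contains. Thus $n$ walkers that sample
Eq.~(\ref{qbar}) and never communicate are at least as accurate as PT-WTE, for all observables and
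all temperatures at once.

Round trips obey the same ordering, provided that they are counted in energy. In MC, fix $U_a<U_b$
and let $G(z)$ be the probability that walker $i$ reaches $U\ge U_b$ before $U\le U_a$. Then $\Lg G=0$ when
its energy $U_i$ lies between the two thresholds. Its round-trip rate is
$\nu_i=\av{1_{U_i\le U_a}\Lg G}=-\av{1_{U_i\ge U_b}\Lg G}$, where we used $\av{\Lg G}=0$.
Take $H=h(x_i)$, with $h=0$ for $U\le U_a$ and $h=1$ for $U\ge U_b$. By Eq.~(\ref{key}),
$\nu_i=\D(G,H)=\D(G,G)$, and Cauchy--Schwarz gives $\nu_i\le\D(H,H)$. Averaging over the walkers,
\begin{equation}
\frac1n\sum_i\nu_i\le\min_h\E_{\bar q}(h)\equiv\nu(\bar q),
\label{trips}
\end{equation}
with the minimum taken over such $h$. For a single walker one may choose $h=G$, so $\nu(\bar q)$ is exactly
the round-trip rate in the pooled ensemble.

Pooling also makes it possible to dispense with tuning $\gamma$. Let the MC system have $M$ energy levels,
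and let $r_i(U)=1,\dots,M$ rank them by decreasing $P_i$. Raising $P_i$ to a power preserves this order,
so for every $\gamma$ the WTE probability of a level is at most $1/r_i$. The ensemble with histogram
$w_{\rm rank}\propto\sum_i1/r_i(U)$ therefore satisfies $\bar q\le(1+\ln M)\,q_{\rm rank}$. By
Eqs.~(\ref{single}) and (\ref{pool}),
\begin{equation}
v(q_{\rm rank})\le(1+\ln M)\,\inf_{\gamma_1,\dots,\gamma_n}v_{\text{PT-WTE}}
\label{rank}
\end{equation}
for all $\theta$ simultaneously. Weighting by inverse rank is an idea of Hesselbo and Stinchcombe
\cite{hs}, who ranked configurations. In the same way every energy ensemble satisfies $q\le Mq_0$,
where $q_0$ is the multicanonical ensemble $w=1/M$, so that
\begin{equation}
v(q_0)\le M\,v(q).
\label{flat}
\end{equation}

Equation (\ref{pool}) reduces the search for the best tempering scheme to the search for one
histogram, which we now carry out for MC. For a set $S$ of configurations that is a union of energy
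levels, let $u_S$ be the uniform distribution on $S$, and let $\E_S$ be Eq.~(\ref{form}) with $q=u_S$.
For an energy ensemble the sets $S_\tau=\{x:q(x)>\tau\}$ are of this type. Since
$\min\{q(x),q(y)\}=\int_0^\infty d\tau\,1_{S_\tau}(x)1_{S_\tau}(y)$ and $\int d\tau\,|S_\tau|=1$,
\[
\E_q(h)=\int d\tau\,|S_\tau|\,\E_{S_\tau}(h)\le\max_S\E_S(h).
\]
Therefore \emph{no tempering scheme has a variance smaller than}
\begin{equation}
v^\star=\max_h\frac{2\rho(h)^2}{\max_S\E_S(h)} .
\label{vstar}
\end{equation}
Inserting $h=h_q$ in Eq.~(\ref{vstar}) bounds the distance of any energy ensemble from this limit:
\begin{equation}
v^\star\le v(q)\le\kappa(q)\,v^\star,
\qquad
\kappa(q)=\frac{\max_S\E_S(h_q)}{\E_q(h_q)} .
\label{kappa}
\end{equation}

The limit is approached by adding weight at the energies where $h_q$ varies most. Fix $0<\delta<1$,
set $a=\delta^2/(4M)$ and start from $q=q_0$. As long as $\kappa(q)>(1+\delta)/(1-\delta)$, take the maximizing
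$S$ in Eq.~(\ref{kappa}) and replace $q$ by
\begin{equation}
q'=\frac{q+a\,u}{1+a},
\qquad
u=(1-\delta)\,u_S+\delta\,q_0 .
\label{update}
\end{equation}
Every level keeps a probability of at least $\delta/M$, so $u\le(M/\delta)q$. On functions modulo constants,
with the scalar product $\E_q$, the form $\E_u$ is thus represented by a symmetric operator $T$ with
$0\le aT\le\delta/4$. It follows that
\[
(1+aT)^{-1}\le1-aT+a^2T^2\le1-a(1-\delta/4)\,T .
\]
Concavity gives $\E_{q'}\ge(\E_q+a\E_u)/(1+a)$ and $\E_u(h_q)\ge(1-\delta)\E_S(h_q)\ge(1+\delta)\E_q(h_q)$.
Denoting the scalar product by parentheses and using $(1-\delta/4)(1+\delta)\ge1+\delta/2$, we find from
Eq.~(\ref{single})
\begin{equation}
\frac{v(q')}{v(q)}\le(1+a)\,\frac{\big(h_q,(1+aT)^{-1}h_q\big)}{(h_q,h_q)}
\le(1+a)\left[1-a\left(1+\frac\delta2\right)\right]\le1-\frac{\delta^3}{8M}.
\end{equation}
By Eq.~(\ref{flat}) the variance cannot fall by more than a factor $M$ in total. Hence
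\emph{the iteration stops after at most $8\delta^{-3}M\ln M$ updates, with
$v(q)\le v^\star(1+\delta)/(1-\delta)$.} Since $\delta$ is arbitrary, \emph{$v^\star$ is exactly the infimum of the
variance over all tempering schemes.} This is our central result, and OTE is the ensemble so obtained.

The criterion $\kappa\to1$ and the update are modeled on the theory of optimal experimental design
\cite{design}. A related use of the Poisson equation appears in weighted-ensemble sampling \cite{we}.
Each update requires the average of $[h_q(x)-h_q(y)]^2$ over the moves joining each pair of levels.
Finding $S$ is then a maximum-density subgraph problem on $M$ vertices, which is solvable in
polynomial time \cite{ggt}. The averages can be sampled in pilot runs, because $h_q(x)$ is the expected
time integral of $\rho/q$ along trajectories started at $x$. We do not bound the cost of these runs.

For Langevin dynamics $\E_q(h)$ is the average over $w$ of the microcanonical mean $\av{|\nabla h|^2}_U$.
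The argument leading to Eq.~(\ref{kappa}) then shows that $q$ is within a factor
$\sup_U\av{|\nabla h_q|^2}_U/\av{|\nabla h_q|^2}_q$ of every tempering scheme. The quantity to be flattened
is therefore $\av{|\nabla h_q|^2}_U$. In the special case where $h_q$ depends on $U$ only and carries a
constant flux $wDh_q'$, with $D=\av{|\nabla U|^2}_U$, this gives back the rule $w\propto D^{-1/2}$ of Ref.~\cite{trebst}.

The proof of Eq.~(\ref{pool}) did not use the restriction to the energy. We can thus also find the
limit for Langevin schemes with arbitrary collective variables. For smooth $\rho$ it is
\begin{equation}
\inf v=2W^2,\qquad W=\sup_{|\nabla h|\le1}\rho(h).
\label{wass}
\end{equation}
The lower bound follows from Eqs.~(\ref{single}) and (\ref{pool}), since $|\nabla h|\le1$ implies $\E_q(h)\le1$.
For the converse we use Beckmann's theorem, by which $W$ is the least value of $\int|\bm j|$ over vector
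measures with $-\nabla\cdot\bm j=\rho$ \cite{ot}. Smooth fields come arbitrarily close, as one sees by mollifying
$\bm j$ and adding the small gradient field that restores its divergence. For such a field take
$q\propto(|\bm j|^2+\delta^2)^{1/2}$. Then
\[
\rho(h)^2=\Big(\int\bm j\cdot\nabla h\Big)^2\le\E_q(h)\int\frac{|\bm j|^2}{q}
\le\E_q(h)\Big(\int\sqrt{|\bm j|^2+\delta^2}\Big)^2,
\]
and $\delta\to0$ proves Eq.~(\ref{wass}). This duality is known from the optimal design of conductors
\cite{bb}. Here it extends the one-dimensional optimum of Ref.~\cite{chak}, in a periodic box, to any
dimension and any number of replicas.

Two lattice examples with single-flip MC illustrate these results. The first is the square-lattice
Ising ferromagnet with $N$ spins and unit coupling. Let $\theta$ be the free-energy difference between the
two signs of the magnetization, and let $h$ be the total magnetization. A flip changes $h$ by 2, so
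$\E_q(h)\le2$, while $\rho(h)\ge2N\av{|m|}_\beta$ with $m$ the magnetization per spin. A flip also changes $U$ by at
most 8, which we use in Eq.~(\ref{trips}) with a test function linear in $U$ between the thresholds.
Every tempering scheme therefore obeys
\begin{equation}
v\ge4N^2\av{|m|}_\beta^2,
\qquad
\frac1n\sum_i\nu_i\le\frac{32}{(U_b-U_a)^2}.
\end{equation}
The $N^2$ law expected for an ideal multicanonical walk \cite{berg} is thus a rigorous limit, which
neither a large $\gamma$ nor non-reversible exchanges can overcome. By contrast, Eq.~(\ref{delta}) accepts
every exchange as $\gamma\to\infty$, and the number of exchange attempts per round trip in temperature then
becomes independent of $N$. A speed-up measured by the latter can overstate the gain in accuracy
by an unbounded factor.

The second example shows how much OTE can gain. It is a G\={o}-like model with two competing folds.
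Each of $N$ contacts takes the form that is native to fold $A$ or the form that is native to fold $B$.
If $k$ contacts are of type $B$ and $m=2k/N-1$, the energy is $U=-Nm^4$. We take $N$ to be a large multiple
of 8, label the $M=N/2+1$ levels by $d=\min\{k,N-k\}$, and define $A=\{k\le N/8\}$ and $B=\{k\ge7N/8\}$.
We want $\theta=\ln(Z_B/Z_A)$ at any given temperature.

On the way to $A$ we place a barrier, by raising the energy of the configurations with $k=N/4-\ell$ to
that of the level $d_*=N/4$. They form a fraction $\varepsilon$ of this level. The barrier is hidden among more
numerous states of the same energy, much as droplet shape barriers are hidden at fixed magnetization
\cite{hager}. Each unit of $\ell<N/8$ divides the number of barrier states by a factor between 3 and 7.
We can therefore choose $\ell=O(\ln N)$ such that
\begin{equation}
\frac{1}{700N^2}\le\varepsilon\le\frac{1}{100N^2}.
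\label{eps}
\end{equation}

Consider an energy ensemble with histogram $w_d$, and write $w_*=w_{d_*}$. The probability $Q_k$ of the value $k$
is $\varepsilon w_*$ at the barrier and at least $w_d/3$ elsewhere. By permutation symmetry $h_q$ depends on $k$ only.
For such functions
\[
\E_q(h)=\sum_kc_k(h_{k+1}-h_k)^2,
\qquad
c_k=\frac1N\min\{(N-k)Q_k,\,(k+1)Q_{k+1}\}.
\]
On a bond joining $d-1$ to $d$, both $N-k$ and $k+1$ are at least $d$. Also
$\rho(h)=\sum_kJ_k(h_{k+1}-h_k)$, where $0\le J_k\le1$ and $J_k=1$ between $A$ and $B$. Equation (\ref{single}) becomes
\begin{equation}
v(q)=2\sum_k\frac{J_k^2}{c_k}\ge\frac{4}{\varepsilon w_*},
\label{chain}
\end{equation}
where the lower bound keeps only the two bonds next to the barrier.

Now put half of the probability on $d_*$ and spread the other half in proportion to $(d+1)^{-1/2}$, so that
$w_d\ge[16N(d+1)]^{-1/2}$. Away from the barrier $1/c_k\le12N^{3/2}(2/d)^{1/2}$, and these bounds sum to at most
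$24N^2$ on each side of $k=N/2$. The two bonds at the barrier each add at most $16/\varepsilon$. Hence
\begin{equation}
v^\star\le96N^2+\frac{64}{\varepsilon}\le\frac{65}{\varepsilon}=O(N^2).
\label{upper}
\end{equation}
Together with Eqs.~(\ref{pool}) and (\ref{chain}), this shows that a tempering scheme whose walkers spend a
fraction $w_*$ of their time on the level $d_*$ has
\begin{equation}
\frac{v}{v^\star}\ge\frac{1}{17\,w_*}.
\label{ratio}
\end{equation}

No WTE can make $w_*$ large. For $1/4\le|m|\le3/4$ Stirling's formula gives
$\ln g=Ns-\frac12\ln N+O(1)$, with $ds/d|m|=-\operatorname{artanh}|m|$. In terms of $e=U/N$ the slope is
$ds/de=\operatorname{artanh}|m|/(4|m|^3)$. It decreases with $|m|$, because
$|m|/(1-m^2)<3\operatorname{artanh}|m|$ in this range. So $s-\beta e$ is strictly convex in $e$ for every $\beta$,
and it increases from $|m|=1/2$ towards at least one end of the range. At least $N/8$ levels then have
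$P(U)$ larger than a fixed fraction of its value at $d_*$, and the same is true of $P^{1/\gamma}$ for $\gamma\ge1$.
Furthermore, at one of the two ends $s-\beta e$ exceeds its value at $|m|=1/2$ by at least $b$. Here $b>0$ is the
gap at $|m|=1/2$ between $s$ and its chord, which does not depend on $\beta$. Consequently
\begin{equation}
w_*\le C\min\{N^{-1},\,\exp(-bN/\gamma)\},
\label{wtebound}
\end{equation}
with $C$ independent of $N$, $\beta$ and $\gamma$. The bound carries over to any mixture of WTEs if $\gamma$ is taken
as the largest $\gamma_i$.

Maximizing the round trips between the extreme energies, which is the goal of Ref.~\cite{trebst}, does not
help either. Their rate is $\nu=1/R_A+1/R_B$, where $R_A$ and $R_B$ are the sums of $1/c_k$ on the two sides.
The test function $h=2d/N$ gives $\nu\le2/N^2$, and the ensemble used for Eq.~(\ref{upper}) shows that the maximal
rate is at least $1/(24N^2)$. Take a maximizing histogram and halve $w_*$ without renormalizing.
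By homogeneity and maximality, $\nu$ must drop by at least $\nu w_*/2$. Side $A$ can lose at most
$1/R_A\le\varepsilon w_*\le\nu w_*/4$. On side $B$ only two bonds change, and $R_B$ grows by at most $48/w_*$. This side
loses at most $48/(w_*R_B^2)\le96\nu/(N^2w_*)$. It follows that $w_*/4\le96/(N^2w_*)$, so $w_*<20/N$.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|}
\hline
Method & Cost $v$ \\
\hline
PT, simulated tempering, mixtures of canonical ensembles & $\gtrsim N^2\exp(bN)$ \\
PT-WTE with given $\gamma$ & $\gtrsim N^2\exp(bN/\gamma)$ \\
PT-WTE with the best $\gamma_i$; multicanonical ensemble & $\gtrsim N^3$ \\
Ensemble with the highest round-trip rate & $\gtrsim N^3$ \\
OTE & $\asymp N^2$ \\
\hline
\end{tabular}
\end{center}
\caption{Cost of the free-energy difference in the two-fold model, in attempted flips and up to constants,
as proved in the text. The first three rows hold for any number of replicas, any temperatures and any
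exchange rule.}
\label{tab}
\end{table}

These bounds are collected in Table~\ref{tab}. By Eq.~(\ref{ratio}), OTE gains a factor at least proportional to $N$
over each of the other methods. This is the largest order of gain over fully tuned PT-WTE that any
system with $O(N)$ levels can show, because PT-WTE includes the multicanonical limit and Eq.~(\ref{flat}) applies.

To summarize, the variance of an energy-based tempering scheme is bounded below by that of its own pooled
histogram, and the best histogram attains the limit (\ref{vstar}). The first fact improves PT-WTE using only the
information that PT-WTE already requires. The second leaves no room for further gains from temperatures, bias
factors or exchange rules.

The scope of these statements should be kept in mind. They concern long runs with converged biases and the same
elementary moves for all walkers, and they leave out the cost of learning the bias. The pooled and rank ensembles
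serve all observables, whereas OTE is tailored to one. An estimator that imports outside knowledge, such as a
symmetry or the exact $g(U)$, corresponds to a different $\rho$. The two-fold model was built to display the largest
possible gain, and other systems may gain much less. Inertial molecular dynamics is not covered by our proofs,
and whether a similar optimum exists there remains open.

\end{document}
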